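# Exact ultimate states and heat-transport bounds in a shell model for homogeneous turbulent convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A basic question in convection is whether heat transport becomes independent of viscosity and diffusivity under very strong forcing. Ching and Ko [arXiv:0804.2532] observed the corresponding laws, Nu ∼ (Ra Pr)^{1/2} and Re ∼ (Ra/Pr)^{1/2}, in simulations of Brandenburg's shell model with 0.1 ≤ Pr ≤ 2 and a large-scale drag. We prove that, at their coefficients, the model has exact steady solutions obeying both laws. They exist for all large Ra Pr, with constants that are uniform as Pr → 0, and for any drag including none. For a second family of coefficients, we prove that every time-dependent solution satisfies Nu ≤ C Ra^{1/2}, and we give coefficients for which this bound is attained. We also show that ultimate scaling does require a drag when the velocity spectrum is steeper than Kolmogorov's.

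## I. Introduction

A fluid layer that is warmer at its base than at its top convects once the Rayleigh number Ra is large enough. Its response is described by the Nusselt number Nu, the heat flux in units of the conductive flux, and by the Reynolds number Re. Both depend on Ra and on the Prandtl number Pr. If the flux and the velocity cease to depend on molecular transport as Ra grows, then

$$\mathrm{Nu}\sim(\mathrm{Ra\,Pr})^{1/2},\qquad \mathrm{Re}\sim(\mathrm{Ra/Pr})^{1/2}.\tag{1}$$

This is the ultimate-state scaling. Kraichnan [1] derived it for small Pr, with logarithmic corrections, from turbulent boundary layers. Grossmann and Lohse [2] obtained it for a flow that dissipates in the bulk.

The evidence for Eq. (1) in turbulent convection without walls is numerical. It comes from periodic boxes in three dimensions [3] and two dimensions [4], and from logarithmic lattices [5]. The rigorous upper bound for a layer between plates [6] does not carry over, because a periodic box supports modes that grow exponentially forever [7].

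Ching and Ko [8] studied the question in the shell model of Brandenburg [9]. They found Eq. (1) numerically at five values of Pr and explained it by order-of-magnitude estimates. A drag on the first shell removed almost all of the injected energy in their runs, and they identified this drag as essential to the scaling.

More is known about the velocity equation alone, driven by a constant force. Cheskidov and Friedlander [10] proved a dissipation anomaly for a steeper version of one of its two nonlinear terms. Dombre and Gilson [11] computed steady states with both terms by shooting. They noticed that, when the backward-transfer term dominates, these states are free of even–odd oscillations only at discrete Reynolds numbers. Other results are surveyed in [12]. We know of no proof of Eq. (1) for the coupled model, where the forcing is not prescribed and acts on every shell.

In this paper we give such a proof. Section II describes the model and Sec. III states the results. Sections IV and V construct steady ultimate states. Section VI bounds all time-dependent solutions, and Sec. VII treats the drag. Section VIII concludes.

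## II. The shell model and its energy balances

Let $\alpha g$ be the buoyancy coefficient and $\beta$ the imposed temperature gradient. We measure length, time and temperature in units of $1/k_0$, $(\alpha g\beta)^{-1/2}$ and $\beta/k_0$. With $k_n=h^n$ and $0\le n<N$, the model of [8] is

$$\dot u_n=A_nu_{n-1}-A_{n+1}u_{n+1}-\nu k_n^2u_n+\theta_n-fu_0\delta_{n0},\tag{2}$$

$$\dot\theta_n=\tilde A_n\theta_{n-1}-\tilde A_{n+1}\theta_{n+1}-\kappa k_n^2\theta_n+u_n,\tag{3}$$

where

$$A_n=k_n(au_{n-1}+bu_n),\qquad \tilde A_n=k_n(\tilde au_{n-1}+\tilde bu_n).$$

Variables with index $-1$ or $N$ are zero. In these units $\nu=(\mathrm{Pr/Ra})^{1/2}$ and $\kappa=(\mathrm{Ra\,Pr})^{-1/2}$. The simulations in [8] have $h=2$, $a=0.01$, $b=\tilde a=\tilde b=1$ and $f=0.05$.

We write $|u|^2=\sum u_n^2$ and $\|u\|^2=\sum k_n^2u_n^2$. For a bounded solution, $\langle\cdot\rangle$ is the time average along any sequence of times tending to infinity for which the averages converge. Put

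$$\Phi=\langle u\cdot\theta\rangle,\qquad U=\langle|u|^2\rangle^{1/2},\qquad \epsilon=\nu\langle\|u\|^2\rangle .$$

Then

$$\mathrm{Nu}=1+\Phi/\kappa,\qquad \mathrm{Re}=U/\nu .\tag{4}$$

Thus Eq. (1) says that $\Phi$ and $U$ stay between positive constants. The nonlinear terms conserve $|u|^2$ and $|\theta|^2$, which gives the exact balances of [8]:

$$\Phi=\epsilon+f\langle u_0^2\rangle=\kappa\langle\|\theta\|^2\rangle.\tag{5}$$

We assume that the shells resolve the Kolmogorov scale:

$$k_{N-1}\ge C\,(\mathrm{Ra/Pr})^{3/8}.\tag{6}$$

Here and below, $c$ and $C$ are positive constants independent of Ra and $N$. The notation $X\asymp Y$ means $cY\le X\le CY$.

## III. Results for Nu(Ra, Pr) and Re(Ra, Pr)

The first result covers a range of coefficients containing those of [8].

**Theorem 1.** *Let $h=2$, $b>0$, $\tilde b>0$, and*

$$0\le a/b\le\tfrac1{50},\qquad \tfrac45\le\tilde a/\tilde b\le\tfrac76 .$$

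*Fix any $f\ge0$ and $\mathrm{Pr}_0>0$. Whenever $\mathrm{Pr}\le\mathrm{Pr}_0$, $\mathrm{Ra\,Pr}\ge C$ and Eq. (6) holds, Eqs. (2) and (3) have a steady solution with*

$$\mathrm{Nu}\asymp(\mathrm{Ra\,Pr})^{1/2},\qquad \mathrm{Re}\asymp(\mathrm{Ra/Pr})^{1/2},\qquad \epsilon\asymp\nu^3\mathrm{Re}^3 .$$

*It satisfies $u_n\asymp k_n^{-1/3}$ for $k_n\le c\,(\mathrm{Ra/Pr})^{3/8}$. The constants depend only on $a,b,\tilde a,\tilde b,f$ and $\mathrm{Pr}_0$.*

The constants are uniform as Pr → 0, so the theorem establishes the Prandtl exponents in Eq. (1) as well as the Rayleigh exponents. For $f=0$ it gives an ultimate state in which viscosity dissipates all of the injected energy. We make no claim about stability. These solutions are different from the chaotic state simulated in [8].

The second result applies to arbitrary initial data. It assumes that the same operator advects velocity and temperature, as in the Boussinesq equations.

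**Theorem 2.** *Let $h>1$, $\tilde a=a>0$, $\tilde b=b$, $0\le b\le h^{1/3}a$ and $f\ge0$. Let Pr range over a compact subset of $(0,\infty)$, and assume $\nu\le1$ and Eq. (6).*

*(i) Every solution is global and has $\limsup_{t\to\infty}(|u|^2+|\theta|^2)\le C$. Hence*

$$\mathrm{Nu}\le C\,\mathrm{Ra}^{1/2},\qquad \mathrm{Re}\le C\,\mathrm{Ra}^{1/2}.$$

*(ii) With $\Lambda=\mathrm{Pr}^{1/2}+\mathrm{Pr}^{-1/2}$, every solution satisfies*

$$\frac{2}{2\Lambda+f}\,\frac{\mathrm{Pr}^{3/2}\mathrm{Re}^2}{\mathrm{Ra}^{1/2}}\le \mathrm{Nu}-1\le(2\Lambda+f)\,\frac{\mathrm{Pr}^{3/2}\mathrm{Re}^2}{\mathrm{Ra}^{1/2}}.$$

*(iii) If $b=0$ and Ra is large, some steady solution has $\mathrm{Nu}\ge c\,\mathrm{Ra}^{1/2}$ and $\mathrm{Re}\ge c\,\mathrm{Ra}^{1/2}$.*

A relation of the form (ii) was estimated in [8] from the dominance of the drag. Here it also holds for $f=0$.

Some restriction on $b/a$ is necessary in (i). If $a=\tilde a=0$, solutions supported on the first shell obey a linear system, which has a growing mode whenever $\kappa(\nu+f)<1$.

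The last result makes precise the argument about the drag in [8]. It holds for all coefficients.

**Proposition 3.** *Let $\nu\le1$, $\mathrm{Pr}\le\mathrm{Pr}_0$ and $\frac13<\eta<1$. Suppose that a bounded solution has $\langle|u_n|^3\rangle\le Ck_n^{-3\eta}$ for all $n$. Then*

$$\epsilon\le C\left[\nu^{(3\eta-1)/(1+\eta)}+(\nu\Phi)^{1/2}\right].\tag{7}$$

*For the Bolgiano–Obukhov value $\eta=3/5$, this gives $\epsilon\le C\nu^{1/2}$. If also $f=0$, it gives $\mathrm{Nu}-1\le C\,\mathrm{Ra}^{1/4}\mathrm{Pr}^{3/4}$.*

## IV. Understanding the steady cascade without dissipation

This section and the next prove Theorem 1. Put $q=h^{1/3}$ and $r=q^{-2}$, so that $q^4=2.519\ldots$ and $0.39<r^2<0.4$. Introduce the variables

$$u_n=\frac{q^{-n-1}v_n}{(b\tilde b)^{1/2}},\qquad \theta_n=\frac{q^{-n-1}\tau_n}{\tilde b},$$

and the abbreviations

$$P_n=\sigma v_{n-1}+v_n,\qquad D_n=\gamma v_{n-1}+v_n,$$

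where $\sigma=qa/b\in[0,0.03]$ and $\gamma=q\tilde a/\tilde b\in[1,\frac32]$. The steady equations become

$$P_{n+1}v_{n+1}=P_nv_{n-1}+r^n\tau_n-\nu_nv_n-f'v_0\delta_{n0},\tag{U$_n$}$$

$$D_{n+1}\tau_{n+1}=D_n\tau_{n-1}+r^nv_n-\kappa_n\tau_n.\tag{T$_n$}$$

Here $\nu_n=(\tilde b/b)^{1/2}\nu q^{4n}$, $\kappa_n=(b/\tilde b)^{1/2}\kappa q^{4n}$ and $f'=(\tilde b/b)^{1/2}f$.

We solve these equations upward from two free numbers, $v_0$ and $v_1$. The dissipation range will impose two conditions. One concerns the amplitude of the velocity, in line with the observation in [11]. The other concerns the ratio of the temperatures on even and odd shells. We first show that the two free numbers can tune both quantities.

Suppose that positive numbers $v_{n-1},v_n,v_{n+1}$ satisfy $P_{n+1}v_{n+1}=P_nv_{n-1}+s$. Then

$$v_{n+1}^2\le\max(v_{n-1},v_n)^2+\max(s,0).\tag{8}$$

Indeed, let $M=\max(v_{n-1},v_n)$. If $v_{n+1}>M$, then $v_{n+1}^2+\sigma v_nM\le\sigma M^2+v_nM+s$, so $v_{n+1}^2\le M^2+s$.

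The relation can also be rearranged as

$$[(1+\sigma)v_n+v_{n+1}](v_{n+1}-v_n)+[(1+\sigma)v_n+\sigma v_{n-1}](v_n-v_{n-1})=s.\tag{9}$$

Finally, if $s\ge0$, then

$$v_{n+1}\ge\min(v_{n-1},v_n),\qquad v_{n+1}\ge\sqrt\sigma\,v_{n-1}.\tag{10}$$

This holds because $P_{n+1}v_{n+1}$ increases with $v_{n+1}$, and is at most $P_nv_{n-1}$ when $v_{n+1}$ equals either lower bound.

Now set $\nu=\kappa=0$ and $S_n=r^n\tau_n$. For $n\ge1$ the equations are the case $g=1$ of

$$P_{n+1}v_{n+1}=P_nv_{n-1}+S_n,\qquad D_{n+1}S_{n+1}=r^2D_nS_{n-1}+g\,r^{2n+1}v_n.\tag{11}$$

**Lemma 1.** *Let $K\ge1$, and let infinite positive sequences solve Eq. (11) with $0\le g\le K$ and $v_0,v_1,S_1,S_2\le K$. Then $v_n\le C$ and $S_n\le C\lambda^n$ for $n\ge1$. If also $v_0,v_1\ge1/K$, then $v_n\ge\min(v_0,v_1)$ and $|v_{n+1}-v_n|\le C\lambda^n$. The constants $C$ and $\lambda<1$ depend only on $K$.*

*Proof.* Let $R_n=D_{n+1}S_n$. Fix $n\ge1$, and write $(w,x,y)=(v_n,v_{n+1},v_{n+2})$ and $D=D_{n+2}=\gamma x+y$. The first equation in (11), at $n$ and at $n+1$, gives

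$$S_n\le(\sigma w+x)x,\qquad (\sigma w+x)w\le Dy.$$

Hence

$$R_n\le(\gamma w+x)(\sigma w+x)x\le(\gamma+\sigma)xyD+x^3\le Dx(x+2y).$$

The second equation in (11) then gives $S_{n+2}\le0.4\,x(x+2y)+Kr^{2n}$. Therefore

$$v_{n+3}^2\le(\sigma x+y)x+S_{n+2}\le(2x+y/2)^2+Kr^{2n},$$

and so $D_{n+3}\le2D+Cr^n$. Multiplying by $S_{n+2}$ and using Eq. (11) again, we obtain

$$R_{n+2}\le0.8R_n+Cr^{2n}v_{n+1}+Cr^nS_{n+2}.$$

Since $S_j\le D_{j+1}^2$, we have $S_j\le R_j^{2/3}$. By Young's inequality, the last term above is at most $R_{n+2}/10+Cr^{3n}$. Equation (8) gives $v_{n+1}^2\le K^2+\sum_{j=1}^nS_j$. Together these yield

$$R_{n+2}\le\tfrac89R_n+C(n+1)r^{2n}\Big(1+\max_{1\le j\le n}R_j\Big).$$

We have $R_1,R_2\le C$, and $(n+1)r^{2n}$ is summable, so $R_n$ is bounded. The same inequality then shows that $R_n$ decays geometrically. Hence $S_n$ decays geometrically and $v_n$ is bounded.

The lower bound on $v_n$ follows from Eq. (10). That equation also gives $v_{n+1}-\sigma v_{n-1}\ge(1-\sqrt\sigma)v_{n+1}\ge c$. The ratio of the second square bracket in Eq. (9) to the first is therefore at most $1-c$, and the increments decay geometrically. ∎

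We parametrize the inviscid solutions by $0<v_0\le\frac12$ and $0\le\zeta\le1$, with

$$v_1=v_0+\zeta(1-v_0).$$

Equations (U$_0$) and (T$_0$) give $\tau_0=P_1v_1+f'v_0$ and $\tau_1=v_0/D_1$. Equation (11) determines the remaining terms, with the positive root taken at each step.

Since $D_1\le(1+\gamma)D_2$, the first part of Lemma 1 applies uniformly in $(v_0,\zeta)$. The second part applies uniformly when $v_0$ is bounded away from zero. In that case

$$\tau_{n+1}=(D_n/D_{n+1})\tau_{n-1}+r^nv_n/D_{n+1},$$

and $D_n/D_{n+1}$ tends to 1 geometrically. The limits

$$V=\lim v_n,\qquad \Theta_0=\lim\tau_{2j},\qquad \Theta_1=\lim\tau_{2j+1}$$

are thus reached locally uniformly. They are positive continuous functions of $(v_0,\zeta)$, and $V\ge v_0$.

The fluxes $F_n=P_nv_{n-1}v_n$ and $G_n=D_n\tau_{n-1}\tau_n$ satisfy

$$G_n=\sum_{j<n}v_jS_j,\qquad F_n=G_n-f'v_0^2\qquad(n\ge1).\tag{12}$$

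**Lemma 2.** *As $v_0\to0$:*

*(a) $V\to0$, uniformly in $\zeta$;*

*(b) $\Theta_0/\Theta_1\to\infty$ on $\zeta=1$, and $\Theta_1/\Theta_0\to\infty$ on $\zeta=0$.*

*Proof.* (a) For each fixed $n$, the quantities $v_n$ and $\tau_n$ are uniformly bounded. Also $G_2\le Cv_0$. For $n\ge2$,

$$v_n\tau_n\le D_n\tau_n=\gamma v_{n-2}\tau_{n-2}+v_{n-1}(\tau_{n-2}+r^{n-1}).$$

Multiply by $v_n^2\tau_n^2$, and use Eq. (12) and $v_{n-1}v_n^2\le F_n\le G_n$. This gives $(v_n\tau_n)^3\le C_nG_n$, with $C_n$ depending on $n$. By induction, $G_n\to0$ uniformly in $\zeta$ for each fixed $n$. Since $V^3\le G_\infty\le G_n+C\lambda^n$ for every $n$, part (a) follows.

(b) Let $p=0$ if $\zeta=1$, and $p=1$ if $\zeta=0$. In both cases $\tau_p\ge c$ and $F_2\ge cv_0$. By Eq. (12),

$$G_n\le CF_n\qquad(n\ge2).\tag{13}$$

Letting $n\to\infty$ gives $\Theta_0\Theta_1\le CV^2$. It therefore suffices to prove that $\Theta_p/V\to\infty$.

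Let $n_*$ be the first index $n\equiv p\pmod2$ with $v_{n+2}\ge v_{n+1}/10$. It is finite because $v_n\to V>0$. For $n<n_*$ of this parity, Eq. (11) gives

$$\tau_{n+2}\ge\tau_n/1.6,\qquad v_{n+3}^2\le0.13\,v_{n+1}^2+S_{n+2}.\tag{14}$$

We claim that $n_*\to\infty$. Fix $n\equiv p$. If $n\le n_*$, then Eq. (14) bounds $\tau_n$ below independently of $v_0$. It follows that $v_{n+1}$ is bounded below, from $S_n\le P_{n+1}v_{n+1}$ if $n\ge1$ and from $v_1=1$ if $n=0$. But $v_{n+1}v_{n+2}^2\le F_{n+2}\to0$. Hence $v_{n+2}/v_{n+1}\to0$, and $n\ne n_*$ for small $v_0$. This proves the claim.

Put $Y_n=v_{n+1}^2/\tau_n^2$. Along this parity and up to $n_*$, Eq. (14) gives

$$r^n/\tau_n\le C(0.64)^{n/2},\qquad Y_{n+2}\le\tfrac13Y_n+r^{n+2}/\tau_{n+2}.$$

Since $Y_p\le C$, both $Y_{n_*}$ and $r^{n_*}/\tau_{n_*}$ tend to zero.

From now on let $n=n_*$ and $\mu=v_{n+1}$. We have $P_{n+1}\mu\ge v_{n-1}v_n\ge10v_n^2$, so $v_n\le\mu$. This implies

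$$S_n\le2\mu^2,\qquad r^{2n}=S_n\,r^n/\tau_n\le2\mu^2 .$$

Equation (13) gives $\mu\tau_n\tau_{n+1}\le CF_{n+1}\le C\mu^3$, whence $S_{n+1}\le C\mu^2$. Equations (8) and (11) now give

$$\mu/10\le v_{n+2}\le C\mu,\qquad S_{n+2},S_{n+3}\le C\mu^2 .$$

The sequences $v_{n+1+j}/\mu$ and $S_{n+1+j}/\mu^2$, for $j\ge0$, solve Eq. (11) with $g=r^{2n+2}/\mu^2\le2$. Both parts of Lemma 1 apply to them, with $K$ independent of $v_0$. Thus $V\le C\mu$ and

$$\sum_{j>n}|\log(D_{j+1}/D_j)|\le C .$$

Since $\tau_{j+2}\ge\tau_jD_{j+1}/D_{j+2}$, we get $\Theta_p\ge c\tau_n$. Hence $\Theta_p/V\ge cY_{n_*}^{-1/2}\to\infty$. ∎

## V. Matching to the dissipation range and thus Nu(Ra, Pr) and Re(Ra, Pr)

We use the variables $w_n=v_n/V$ from a fixed large shell $m$ onward. Viscosity will stop the cascade at a shell $L$.

**Lemma 3.** *There is an absolute constant $0<\omega\le10^{-3}$ with the following property. Let $L>m+2$, let $0.6\le e\le1.3$, and put $e_n=eq^{4(n-L)}$. Suppose that $|w_m-1|$, $|w_{m+1}-1|$ and $\sum_{n>m}|s_n|$ are at most $\omega$. Then*

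$$(\sigma w_n+w_{n+1})w_{n+1}=(\sigma w_{n-1}+w_n)w_{n-1}+s_n-e_nw_n\tag{15}$$

*has a unique positive solution for $m<n<L$, and*

$$0.37\le w_n\le1.01\quad(m\le n\le L),\qquad \sum_{n=m}^{L-1}|w_{n+1}-w_n|\le C.$$

*For any $|w_{L+1}|\le0.1$, let $H$ be the right side minus the left side of Eq. (15) at $n=L$. Then $H>0$ if $e=0.6$, and $H<0$ if $e=1.3$.*

*Proof.* As long as the terms are positive, Eq. (8) gives $w_n\le1+O(\omega)$. Multiply Eq. (15) by $w_n$ and sum. This shows that $w_n$ times the right side of Eq. (15) is at least

$$1+\sigma-\sum_{j\le n}e_j-O(\omega).$$

Now $\sum_{j\le L-1}e_j\le0.66e$ and $\sum_{j\le L-2}e_j\le0.27e$. The right side is therefore positive, and it determines $w_{n+1}>0$.

On the other hand, $w_n$ times the left side is at most $\sigma+w_{n+1}^2+O(\omega)$. Hence

$$w_n^2\ge1-0.66e-O(\omega)\quad(n\le L),\qquad w_{L-1}^2\ge1-0.27e-O(\omega).$$

All the error terms are uniform in $L-m$. For small $\omega$ we obtain the stated range of $w_n$. When $e=0.6$, we also obtain $w_L\ge0.77$ and $w_{L-1}\ge0.91$.

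In this range, the ratio of the square brackets in Eq. (9) is at most $0.84$. Since $\sum_{n<L}(|s_n|+e_nw_n)\le C$, the bound on the variation follows.

Finally,

$$H=\sigma w_{L-1}^2+w_L(w_{L-1}-e)+s_L-(\sigma w_L+w_{L+1})w_{L+1},$$

and the last term has modulus at most $0.014$. If $e=0.6$, then $H\ge0.77(0.31)-0.015>0$. If $e=1.3$, then $H\le0.031-0.37(0.29)+0.015<0$. ∎

Given the velocity, the temperature equations are linear. With $\Delta_n=\gamma w_{n-1}+w_n$ and $d_n=\kappa_n/V$, they read

$$\Delta_{n+1}\tau_{n+1}=\Delta_n\tau_{n-1}+r^nw_n-d_n\tau_n\qquad(m<n<N),\tag{16}$$

where $\tau_m$ is given and $\tau_N=0$. The matrix of this system is skew-symmetric plus positive diagonal, so the solution exists and is unique.

**Lemma 4.** *Let $w_n$ be as in Lemma 3, with $|w_n|\le0.1$ for $n>L$. Suppose that $0<d_*\le d_J\le1.3$ for some $J$ with $m<J<L$. Then $X=\max_{n\ge m}|\tau_n|$ satisfies*

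$$X^2\le\rho\left[\max(\tau_m\tau_{m+1},0)+r^{2m}\right],$$

*where $\rho$ depends only on $d_*$.*

*Proof.* Multiplying Eq. (16) by $\tau_n$ and summing gives

$$\mathcal D:=\sum_{n>m}d_n\tau_n^2\le\Delta_{m+1}\tau_m\tau_{m+1}+Cr^mX.$$

For $n\ge J$ we have $\tau_n^2\le\mathcal D/d_*$. For $m<n\le J$, Eq. (16) gives

$$|\tau_{n-1}|\le\Big(1+\frac{|\Delta_{n+1}-\Delta_n|+d_n}{\Delta_n}\Big)\max(|\tau_n|,|\tau_{n+1}|)+Cr^n.$$

The fractions have a bounded sum, by Lemma 3 and the geometric growth of $d_n$. Iterating down from $J$ gives $X^2\le C(\mathcal D+r^{2m})$. Insert the bound on $\mathcal D$ and absorb the term $Cr^mX$. ∎

**Proof of Theorem 1.** We choose the parameters in the following order.

1. Take $\rho$ from Lemma 4, with $d_*=0.6\,r^2\min\{1,\,b/(\tilde b\,\mathrm{Pr}_0)\}$.

2. By Lemma 2(b), choose $v_+\le\frac12$ so that both ratios in that lemma are at least $8\rho$ for $v_0\le v_+$.

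3. By Lemma 2(a), choose $0<v_-<v_+$ so that $V\le v_+/10$ when $v_0=v_-$. Put $Q=[v_-,v_+]\times[0,1]$ and $B=4\rho\max_Q\Theta_0$.

4. Choose an even $m$ so large that
$$B\sum_{n>m}r^n\le\omega v_-^2,\qquad 8\rho r^{2m}\le\min_Q\Theta_0^2 .$$
We also require, on all of $Q$, that the inviscid $v_m/V$ and $v_{m+1}/V$ lie within $\omega/2$ of 1, and that the inviscid $\tau_m/\Theta_0$ and $\tau_{m+1}/\Theta_1$ lie in $[\frac23,\frac32]$.

5. Take Ra Pr large. Then $\kappa$ and $\nu\le\mathrm{Pr}_0\kappa$ are both small.

For $(v_0,\zeta)\in Q$, solve the full equations (U$_n$) and (T$_n$) upward for $0\le n\le m$. Denote the resulting temperature on shell $m+1$ by $\hat\tau$. Since $m$ is fixed and $Q$ is compact, this solution tends uniformly to the inviscid one as $\nu,\kappa\to0$. We may thus assume that $v_n\ge v_-/2$ for $n\le m+1$, and that

$$|w_m-1|,\ |w_{m+1}-1|\le\omega,\qquad \tfrac12<\frac{\tau_m}{\Theta_0}<2,\qquad \tfrac12<\frac{\hat\tau}{\Theta_1}<2.\tag{17}$$

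Here $V,\Theta_0,\Theta_1$ remain the inviscid limits.

Let $L$ be the largest integer with $\nu_L\le0.6v_+$. Then $\nu_L>0.23v_+$, and Eq. (6) gives $L\le N-2$. Let $J$ be the largest integer below $L$ with $\kappa_J\le\nu_L$. For large Ra Pr we have $J>m+1$.

We now define a map on the compact convex set of all

$$(v_0,\zeta)\in Q,\qquad \tau^\circ_n\in[-B,B]\ \ (m<n<N),\qquad w_n\in[-0.1,0.1]\ \ (L<n<N).$$

To *clip* a number to an interval means to replace it by the nearest point of that interval.

First, let $e$ be $\nu_L/V$ clipped to $[0.6,1.3]$, and put $s_n=r^n\tau_n^\circ/V^2$. Lemma 3 gives $w_n$ up to $n=L$, together with the residual $H$.

Next, for $L<n<N$, rearrange Eq. (15) to define

$$w_n^{\rm new}=\frac{\sigma w_{n-1}^2-w_{n+1}^2+s_n}{e_n-w_{n-1}+\sigma w_{n+1}}.$$

The numerator has modulus at most $0.04$, and the denominator is at least $0.6q^4-1.013>0.49$. Thus $|w_n^{\rm new}|\le0.1$.

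Finally, solve Eq. (16) with the current $w_n$, and put $H'=\hat\tau-\tau_{m+1}$. The map is

$$(v_0,\ \zeta,\ \tau_n^\circ,\ w_n)\mapsto(v_0-H,\ \zeta+H',\ \tau_n,\ w_n^{\rm new}),$$

with each entry clipped to its interval. It is continuous, so Brouwer's theorem gives a fixed point. We show that no clipping occurs there.

*The velocity condition.* If $v_0=v_+$, then $V\ge v_+$, so $e=0.6$ and $H>0$. If $v_0=v_-$, then $\nu_L/V>2.3$, so $e=1.3$ and $H<0$. Neither case can occur at a fixed point. Hence $v_0$ is interior and $H=0$. By Lemma 3, $e$ is then interior too, so $e=\nu_L/V$.

*The temperature bound.* If $J<L-1$, then $\kappa_J>r^2\nu_L$. If $J=L-1$, then $\kappa_J=r^2\nu_Lb/(\tilde b\,\mathrm{Pr})$. In either case $d_*\le d_J\le1.3$, so Lemma 4 applies. Since $\rho r^{2m}\le\tau_m^2/2\le X^2/2$, it gives $X^2\le2\rho\tau_m\tau_{m+1}$. Therefore

$$X\le2\rho\tau_m\le B,\qquad \frac1{2\rho}\le\frac{\tau_{m+1}}{\tau_m}\le2\rho.\tag{18}$$

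In particular, $\tau_n^\circ=\tau_n$.

*The temperature condition.* If $\zeta=1$, Eq. (17) and the choice of $v_+$ give $\hat\tau/\tau_m<1/(2\rho)$. Then $H'<0$ by Eq. (18). If $\zeta=0$, they give $\hat\tau/\tau_m>2\rho$, so $H'>0$. Neither case can occur at a fixed point, and hence $H'=0$.

All of the equations (U$_n$) and (T$_n$) now hold, with $v_n=Vw_n$ for $n\ge m$. We have $|v_n|,|\tau_n|\le C$ for all $n$, and $v_n\ge c$ for $n\le L$. Thus $U\asymp1$ and $\Phi\le C$. By Eq. (5),

$$\Phi\ge\epsilon\ge c\,\nu_Lv_L^2\ge c.$$

Since $k_L\asymp\nu^{-3/4}$, the theorem follows from Eq. (4). ∎

## VI. Estimates for all solutions

We prove Theorem 2 with an auxiliary function, in the sense of [13]. It has a quadratic part, which transfers control from the velocity to the temperature, and a linear part, which detects the cascade. Weighted sums like the linear part appear in blow-up proofs for dyadic models [12, 14].

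Under the hypotheses of Theorem 2, both fields are advected by the skew-symmetric matrix

$$(\mathcal Jx)_n=A_nx_{n-1}-A_{n+1}x_{n+1}.$$

The cubic terms therefore cancel in the equation for the heat flux:

$$\frac d{dt}(u\cdot\theta)=|u|^2+|\theta|^2-(\nu+\kappa)\sum k_n^2u_n\theta_n-fu_0\theta_0.\tag{19}$$

We will use $\nu+\kappa=\Lambda(\nu\kappa)^{1/2}$.

**Proof of (i).** Let $p=2+\Lambda^2/4$, and define the positive definite form

$$E=\tfrac12\big(p|u|^2+|\theta|^2\big)-u\cdot\theta .$$

Combine Eq. (19) with the two energy equations, and use

$$(\nu+\kappa)\|u\|\|\theta\|\le\kappa\|\theta\|^2+\tfrac14\Lambda^2\nu\|u\|^2 .$$

With $\Gamma=(p+1+f)^2/2$, the result is

$$\dot E\le\Gamma|u|^2-\tfrac12|\theta|^2-2\nu\|u\|^2.\tag{20}$$

It remains to cancel $\Gamma|u|^2$. Keep the notation $q=h^{1/3}$ and $r=q^{-2}$, and put $a'=qa\ge b$ and $x_n=q^nu_n$. For a cutoff $I<N$, let $z_n=2-r^n$ for $n\le I$ and $z_n=0$ for $n>I$. With $\phi_n=q^{-n}z_n$,

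$$\phi\cdot\mathcal Ju=q\sum_{n\ge1}(a'x_{n-1}+bx_n)(z_nx_{n-1}-z_{n-1}x_n).$$

For $n\le I$, write $x=x_{n-1}$, $y=x_n$ and $\delta=z_n-z_{n-1}=(1-r)r^{n-1}$. The summand equals

$$z_{n-1}\Big[\frac{a'+b}2(x^2-y^2)+\frac{a'-b}2(x-y)^2\Big]+\delta\,(a'x^2+bxy).$$

Since $a'\ge b\ge0$ and $xy\ge-(x^2+y^2)/2$, this is at least

$$\frac{a'+b}2\,(z_{n-1}x^2-z_ny^2)+\frac{a'}2\,\delta x^2 .$$

The first part telescopes, and $\delta x^2=(1-r)u_{n-1}^2$. The negative boundary terms are bounded by $C(x_I^2+x_{I+1}^2)$. Also

$$\sum_{n\ge I}u_n^2\le\sum_{n\ge I}x_n^2\le q^{-4I}\|u\|^2 .$$

We conclude that

$$\phi\cdot\mathcal Ju\ge c_1|u|^2-C_1q^{-4I}\|u\|^2,\tag{21}$$

with $c_1$ and $C_1$ independent of $I$.

Take $M=(\Gamma+2)/c_1$, and enlarge $C_1$ if needed so that $MC_1>1$. Let $I$ be the least integer with $\nu q^{4I}\ge MC_1$. Equation (6) gives $I<N$. Moreover, $|\phi|\le C$ and $\nu\|\phi\|^2\le C\nu q^{4I}\le C$.

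For $W=E-M\phi\cdot u$, Eqs. (20) and (21) give

$$\dot W\le-2|u|^2-\tfrac12|\theta|^2-\nu\|u\|^2+M\big(\nu\|\phi\|\|u\|+|\phi||\theta|+f|u|\big).$$

By Young's inequality,

$$\dot W\le C-|u|^2-\tfrac14|\theta|^2.\tag{22}$$

Outside a fixed ball, $W\asymp|u|^2+|\theta|^2$. Hence every solution is global and eventually remains in a fixed ball. The bounds on Nu and Re follow from Eq. (4). ∎

**Proof of (ii).** Average Eq. (19), and use Eq. (5) together with $fu_0\theta_0\le\frac12(\theta_0^2+f^2u_0^2)$. This gives

$$U^2+\tfrac12\langle|\theta|^2\rangle\le(\Lambda+f/2)\,\Phi.\tag{23}$$

Since $\Phi^2\le U^2\langle|\theta|^2\rangle$, we also have $\Phi\le(2\Lambda+f)U^2$. Equation (4) converts these two inequalities into (ii). ∎

**Proof of (iii).** Let $b=0$, and let $\mathcal G$ be the vector field of Eqs. (2) and (3). The subspace $\mathcal S=\{u_0=\theta_0=0\}$ is invariant.

By Eq. (22), $-\mathcal G\cdot\nabla W>0$ outside a large ball. The map $\nabla W$ is affine with positive definite linear part, so $-\mathcal G$ has Brouwer degree 1 on that ball. The same argument applies within $\mathcal S$.

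The first-shell component of $\mathcal G$ is $\mathcal M(u_1,\theta_1)\,(u_0,\theta_0)^T$, where

$$\mathcal M=\begin{pmatrix}-\nu-f-ahu_1&1\\1-ah\theta_1&-\kappa\end{pmatrix}.$$

For large Ra, $\det\mathcal M(0,0)=\kappa(\nu+f)-1<0$.

Suppose that every steady solution vanishes on shells 0 and 1. Then $\mathcal M$ is invertible near the set of steady solutions. On such a neighborhood, replace $\mathcal M(u_1,\theta_1)$ by $\mathcal M(su_1,s\theta_1)$. In the other components of $\mathcal G$, replace $(u_0,\theta_0)$ by $s(u_0,\theta_0)$.

This homotopy has the same zeros for all $s\in[0,1]$. At $s=0$ it is the product of $\mathcal M(0,0)$ with the restriction of $\mathcal G$ to $\mathcal S$. The degree of $-\mathcal G$ is therefore $-1$, a contradiction.

So some steady solution has its first nonzero shell at $j=0$ or $j=1$. The two equations on that shell are linear and homogeneous in $(u_j,\theta_j)$. Their determinant must vanish:

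$$1-ak_{j+1}\theta_{j+1}=\kappa k_j^2\,(\nu k_j^2+f\delta_{j0}+ak_{j+1}u_{j+1}).$$

For large Ra this forces $|u_{j+1}|+|\theta_{j+1}|\ge c$. Equation (23) gives $\Phi\ge c$, and then (ii) gives $U\ge c$. ∎

## VII. Understanding the role of the drag

The proof of Proposition 3 adapts the flux estimate used for Onsager's conjecture [15]. Let $n$ be the least integer with $k_n^{1+\eta}\ge1/\nu$.

The shells below $n$ dissipate at most $C\nu k_n^{2-2\eta}$. By Eq. (2), the viscous dissipation in the remaining shells, if there are any, is at most

$$\langle A_nu_{n-1}u_n\rangle+\sum_{j\ge n}\langle u_j\theta_j\rangle .$$

The flux term is at most $Ck_n^{1-3\eta}$. By Eq. (5) and the Cauchy–Schwarz inequality, the sum is at most

$$\Big(\sum_{j\ge n}k_j^{-2}\langle u_j^2\rangle\Big)^{1/2}(\Phi/\kappa)^{1/2}\le C(\mathrm{Pr}\,\nu\Phi)^{1/2}.$$

Both $\nu k_n^{2-2\eta}$ and $k_n^{1-3\eta}$ are of order $\nu^{(3\eta-1)/(1+\eta)}$. This proves Eq. (7).

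Combining Eqs. (5) and (7) gives $\Phi\le C$. For $\eta=3/5$ we then have $\epsilon\le C\nu^{1/2}$. If also $f=0$, then $\Phi=\epsilon$, and Eq. (4) gives the stated bound on Nu. ∎

When $\mathrm{Re}\asymp1/\nu$, the bound $\epsilon\le C\nu^{1/2}$ reads $\epsilon\le C\nu^3\mathrm{Re}^{5/2}$. This agrees with the exponent $2.48\pm0.02$ measured in [8].

## VIII. Conclusions

At the coefficients used by Ching and Ko, exact solutions of the shell model realize the ultimate-state scaling. They do so for every sufficiently large Ra Pr, uniformly down to zero Prandtl number. In particular, no upper bound on Nu with a Rayleigh exponent below 1/2 can hold there.

The need for a drag depends on the state of the flow. A state with velocities of free-fall size and a spectrum steeper than Kolmogorov's cannot reach the ultimate heat flux without one. The same coefficients nevertheless support a Kolmogorov state that reaches it with no drag.

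When velocity and temperature share one advection operator and $b/a\le h^{1/3}$, the bound Nu ≤ C Ra^{1/2} holds for all initial data. It is attained when $b=0$.

We have not proved that the chaotic attractor simulated in [8] obeys Eq. (1). Its coefficients lie outside Theorem 2, and Proposition 3 applies to it only under a hypothesis on its spectrum.
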